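\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{\bf\Large An exact three-clique theorem\\ for the Erd\H os--Rademacher problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Pikhurko showed that an explicit graph $H^*(n,e)$ has the fewest $r$-cliques among the Lov\'asz--Simonovits constructions with $n$ vertices and $e$ edges. Hou, Hu and Wang recently proved that, for large $n$, it is optimal among all graphs of this order and size.

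We show that order and size can be replaced by any two smaller clique counts. If $1\le s<t<r$ and $n\ge n_0(r)$, then every graph, of any order, with at most as many $s$-cliques and at least as many $t$-cliques as $H^*(n,e)$ has at least as many $r$-cliques. The result is exact and covers all edge densities. We also determine the extremal graphs.
\medskip

\noindent\textbf{Keywords:} Erd\H os--Rademacher problem, clique density theorem, clique profile.
\end{abstract}

\section{Introduction}
Let $N_i(G)$ be the number of $i$-cliques in a graph $G$, and let $t_i(n)$ be the size of the $i$-partite Tur\'an graph $T_i(n)$. An \emph{$(n,e)$-graph} has $n$ vertices and $e$ edges. By Tur\'an's theorem, it contains an $r$-clique as soon as $e>t_{r-1}(n)$. The \emph{Erd\H os--Rademacher problem}~\cite{Erd} asks for the least possible number $g_r(n,e)$ of such cliques. It was solved asymptotically by Razborov~\cite{Raz} for $r=3$, Nikiforov~\cite{Nik} for $r=4$, and Reiher~\cite{Rei} in general. Lov\'asz and Simonovits (see~\cite{LS}) conjectured that, for large $n$, the exact minimum is attained in the family $\mathcal K(n,e)$ of $(n,e)$-graphs that are joins of a complete multipartite graph and a triangle-free graph.

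The optimal construction is as follows. Let $t_{k-1}(n)<e\le t_k(n)$, and let $a_k^*$ be the least positive integer $a$ with $a(n-a)+t_{k-1}(n-a)\ge e$. Let $a_1^*\ge\dots\ge a_{k-1}^*$ be the part sizes of $T_{k-1}(n-a_k^*)$. The complete $k$-partite graph $T$ with parts $A_i$ of sizes $a_i^*$ has $e+m^*$ edges, where $0\le m^*\le a_{k-1}^*-a_k^*$. Delete $m^*$ edges between one vertex of $A_k$ and the set $A_{k-1}$ to obtain $H^*(n,e)$, and put $h_i^*(n,e):=N_i(H^*(n,e))$. Two families of graphs have the same clique counts.
\begin{itemize}
\item A member of $\cH_1^*(n,e)$ arises from $T$ by putting on $A_i\cup A_k$ any triangle-free graph with $a_i^*a_k^*-m^*$ edges in place of the existing one. Here $i<k$, and $i=k-1$ if $m^*>0$.
\item The family $\cH_2^*(n,e)$ contains the $k$-partite members of $\cH_1^*(n,e)$. It also contains the $(n,e)$-graphs obtained from $T$ by deleting edges between $A_k$ and smallest other parts, with no vertex of $A_k$ losing neighbours in two parts. If $m^*=0$ and $a_1^*\ge a_k^*+2$, one may first move a vertex from $A_1$ to $A_k$.
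\end{itemize}

X.~Liu and Pikhurko~\cite{LP} proved that the minimum of $N_r$ over $\mathcal K(n,e)$ is $h_r^*(n,e)$. H.~Liu, Pikhurko and Staden~\cite{LPS} had shown that $g_3=h_3^*$ for large $n$ and density bounded away from~$1$. Very recently, Hou, Hu and Wang~\cite{HHW} proved that $g_3=h_3^*$ always. For $r\ge4$, large $n$ and $e>t_{r-1}(n)$, they proved that $g_r=h_r^*$ and that the extremal graphs are the members of $\cH_1^*\cup\cH_2^*$, as conjectured in~\cite{LP}.

We prove that $H^*(n,e)$ remains optimal under any two constraints on smaller cliques.

\begin{theorem}\label{thm:main}
For every $r\ge4$ there is $n_0$ such that the following holds whenever $1\le s<t<r$, $n\ge n_0$ and $t_{r-1}(n)<e\le\binom n2$. If a graph $G$, of any order, satisfies
\[
N_s(G)\le h_s^*(n,e)\quad\text{and}\quad N_t(G)\ge h_t^*(n,e),
\]
then $N_r(G)\ge h_r^*(n,e)$. If, moreover, every vertex of $G$ lies in an $s$-clique, then equality holds if and only if $G\in\cH_1^*(n,e)\cup\cH_2^*(n,e)$.
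\end{theorem}

The case $(s,t)=(1,2)$ is the theorem of~\cite{HHW} for fixed $r$. For $s=1$, Bollob\'as~\cite{Bol} proved a bound that is sharp at the Tur\'an graphs, and the asymptotic form of Theorem~\ref{thm:main} is due to Ma, Wang and Zhu~\cite{MWZ} and to Li, Liu and Zhang~\cite{LLZ}. Blekherman and Raymond~\cite{BR} obtained the asymptotic form for $s=2$. For $s\ge2$ the theorem places no restriction on the order of $G$. For instance, an $(n',e)$-graph with $n'\ge n$ and at least $h_3^*(n,e)$ triangles has at least $h_r^*(n,e)$ copies of $K_r$, and adding isolated vertices to $H^*(n,e)$ shows that this is best possible.

To cover intermediate clique counts, we interpolate between the graphs $H^*(n,e)$. Write $\pr{c_1,\dots,c_m}:=\prod_i(1+c_iz)$, and let $f_i$ be the coefficient of $z^i$ in $f$. For real $\mu\ge0$ put $\Theta_m(\mu):=\pr{c_1,\dots,c_m}$, where the $c_i$ have sum $\mu$, lie between $\lfloor\mu/m\rfloor$ and $\lfloor\mu/m\rfloor+1$, and are integers with at most one exception. For $k\ge2$, a \emph{$k$-model} is a polynomial
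\[
P=\Theta_{k-1}(\mu)\,(1+yz),\qquad \mu\ge k-1,\quad 0\le y\le\lfloor\mu/(k-1)\rfloor .
\]
Since $0\le m^*\le a^*_{k-1}-a^*_k$, the polynomial $\sum_ih_i^*(n,e)z^i$ is a $k$-model.

\begin{theorem}\label{thm:model}
For every $r\ge3$ there is $n_0$ such that the following holds for all $1\le s<t<r$ and all models $H$ with $H_1\ge n_0$. If $N_s(G)\le H_s$ and $N_t(G)\ge H_t$, then $N_r(G)\ge H_r$. If also $N_r(G)=H_r>0$ and every vertex lies in an $s$-clique, then $G$ is an $(H_1,H_2)$-graph.
\end{theorem}

The inequalities rely on~\cite{HHW} only for triangles. Our argument uses compactness and gives no value of $n_0$. We have not been able to remove the assumption on $n$.

\begin{conjecture}
The inequality of Theorem~\ref{thm:model} holds for every model $H$.
\end{conjecture}

Section~\ref{sec:pre} introduces the key statement, Proposition~\ref{prop:key}, which concerns three consecutive clique sizes. Section~\ref{sec:lim} proves its limit version. Section~\ref{sec:stab} gives a stability result for triangles that is uniform in the number of parts. We derive both theorems in Section~\ref{sec:thm} and prove Proposition~\ref{prop:key} in Section~\ref{sec:key}.

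\section{Preliminaries}\label{sec:pre}
Put $C_G:=\sum_iN_i(G)z^i$, and let $G_v$ be the graph induced by the neighbourhood of $v$. Deleting $v$ subtracts $zC_{G_v}$ from $C_G$. Deleting an edge subtracts $z^2C_L$, where $L$ is the common neighbourhood of its ends. The Kruskal--Katona theorem implies that
\begin{equation}\label{eq:KK}
\bigl(i!\,N_i\bigr)^{1/i}\le\bigl((i-1)!\,N_{i-1}\bigr)^{1/(i-1)}\qquad(i\ge2).
\end{equation}
Asymptotic statements refer to sequences, and we pass to subsequences freely. They are uniform over vertices and parts, and concern boundedly many coefficients.

A $k$-model has the form $P=R\pr{\xi,y}=R(1+\nu z+\omega z^2)$. Here $R=\pr{c_1,\dots,c_{k-2}}$ and, for some integer $q\ge1$, we have $c_i\in\{q,q+1\}$, $\xi\in[q,q+1]$ and $y\in[0,q]$. We call $y$ the \emph{small part}. The models with given $k,q,R$ form a \emph{cell}, on which
\begin{equation}\label{eq:dP}
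dP=zR\,d\nu+z^2R\,d\omega .
\end{equation}

\begin{lemma}\label{lem:arc}
Let $s\ge1$ and $X\ge1$. The models with $P_s=X$ form an arc, which visits the $k$-models in order of $k$ and ends at a model $(1+z)^m(1+yz)$ with $y\le1$. Along it, $P_i$ strictly decreases for $1\le i<s$. For $i>s$, the coefficient $P_i$ starts at $0$ and strictly increases once it is positive.
\end{lemma}
\begin{proof}
The parameters $(\mu,y)$ of the $k$-models lie between the line $y=0$, where $P=\Theta_{k-1}(\mu)$, and an increasing staircase, where $P=\Theta_k(\mu+y)$. When positive, $P_s$ strictly increases in both parameters. So the $k$-models with $P_s=X$, if any exist, form an arc on which $y$ increases. It ends on the staircase, and starts at $y=0$ unless $k=s$. Consecutive arcs share an endpoint.

In a cell, $d\omega-y\,d\nu=(\xi-y)\,dy$. Hence $dP_s=0$ makes $(d\nu,d\omega)$ a positive multiple of $(-R_{s-2},R_{s-1})$, and $dP_i$ has the sign of $R_{s-1}R_{i-2}-R_{s-2}R_{i-1}$. By Newton's inequalities, this is the sign of $i-s$ for $1\le i\le k$.
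\end{proof}

Fix $j\ge2$, and let $\kappa(X)$ be the value of $P_j$ at the end of the arc $P_{j-1}=X$. The function $\kappa(X)/X$ is nondecreasing. The Kruskal--Katona theorem and the local LYM inequality give $N_j\le\kappa(N_{j-1})$. On the domain $X\ge1$, $0\le Y\le\kappa(X)$ we define $\Phi(X,Y):=P_{j+1}$, where $P$ is a model with $(P_{j-1},P_j)=(X,Y)$. This model is unique if $Y>0$. Any two points of the domain are joined inside it by a horizontal and a vertical segment.

\begin{proposition}\label{prop:key}
For every $j\ge2$ there is $X_0$ with the following property. Let $N_{j-1}(G)\ge X_0$ and $N_j(G)>0$, and let $P$ be the model with $P_i=N_i(G)$ for $i=j-1,j$. Then $N_{j+1}(G)\ge P_{j+1}$. If $N_{j+1}(G)=P_{j+1}>0$ and every vertex lies in a $(j-1)$-clique, then $G$ is a $(P_1,P_2)$-graph.
\end{proposition}

The function $\Phi$ is continuous and vanishes on cells with $k\le j$. On a cell with $k>j$ it is affine with gradient $(-B,A)$, where $A,B>0$ are determined by the condition that
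\[
\ell(f):=f_{j+1}-Af_j+Bf_{j-1}
\]
vanishes on $zR$ and $z^2R$.

\begin{fact}\label{fact:grad}
On cells with $k>j$ we have $X\asymp P_1^{j-1}$, $Y\asymp P_1^j$, $A\asymp P_1$ and $B\asymp P_1^2$, uniformly in $k$. Put $a:=R_1/(k-2)$ and $w_i:=\binom{k-1}ia^i$. As $P_1\to\infty$,
\begin{equation}\label{eq:ell}
\frac{\ell(f)}{w_j}=\frac{f_{j+1}}{w_j}-(2+o(1))\frac{f_j}{w_{j-1}}+(1+o(1))\frac{f_{j-1}}{w_{j-2}}.
\end{equation}
\end{fact}

Indeed, $R_i=(1+o(1))\binom{k-2}ia^i$. So $(zR)_{i+1}/w_i$ and $(z^2R)_{i+1}/w_i$ are asymptotically proportional to $k-1-i$ and $i$, which span the affine functions of $i$.

Put $\sq(f):=f_1^2-2f_2$, so that $\sq\pr{c_1,\dots,c_m}=\sum c_i^2$, and let $\pi_k(n):=\sq\Theta_k(n)$. Then $\pi_k'(n)=2n/k+O(1)$. In the coordinates $(n,p)=(P_1,\sq P)$, the $k$-models with $n\ge k$ fill the strip $\pi_k(n)\le p\le\pi_{k-1}(n)$. Differentiating $p=y^2+\pi_{k-1}(n-y)$ in $y$ gives
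\[
p-\pi_k(n)=\frac k{k-1}\Bigl(\frac nk-y\Bigr)^2+O(n/k).
\]
For a $k$-model $P$ with $k\ge4$ and $q\to\infty$, we say that $f$ is \emph{near} $P$ if $f_1=P_1+o(q)$ and $\sq f=\sq P+o(q^2)$. The last formula has the following consequence.

\begin{fact}\label{fact:near}
If a $k'$-model with parameters $q',y'$ is near $P$, then $q'=q+o(q)$. Moreover, either $k'=k$ and $y'=y+o(q)$, or $|k'-k|=1$. In the latter case the model with more parts has small part $o(q)$ and the other has small part $q-o(q)$.
\end{fact}

Finally, we state the triangle theorem. Let $D\ge1$ be an integer and put $\psi(\rho):=(\rho-D)(\rho-D-1)$. For a graph $J$, let $S_v$ be the closed $J$-neighbourhood of $v$, let $\rho_v:=|S_v|$, and define
\[
\cE(J):=\sum_v\psi(\rho_v)+\#\{\text{induced $3$-vertex paths in }J\}.
\]
If $J$ is the complement of an $(n,e)$-graph $G$, then counting triples gives
\begin{equation}\label{eq:E}
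\cE(J)=3N_3(G)+(4D+2-3n)e+n\psi(n).
\end{equation}
Let $\chi$ be the function of period $\binom{D+1}2$ that linearly interpolates the values $\chi\bigl(\binom{x+1}2\bigr)=(D-x)x(x+1)$ for $x=0,\dots,D$.

\begin{theorem}[{\cite[Theorems 1.2(i) and 3.1]{HHW}}]\label{thm:HHW}
Every graph $J$ satisfies
\[
\Psi(J):=\cE(J)-\chi\bigl(e(J)-Dv(J)\bigr)\ge0.
\]
If $J$ is the complement of an $(n,e)$-graph $G$ with $e>t_2(n)$, and $D=a^*_{k-1}$, then $\Psi(J)=3(N_3(G)-h_3^*(n,e))$. If this is $0$, then either $G\in\cH_1^*\cup\cH_2^*$, or $a_k^*=1$ and $G$ is obtained from the complete multipartite graph with parts $A_1,\dots,A_{k-2},A_{k-1}\cup A_k$ by adding triangle-free graphs inside parts of size $D+1$.
\end{theorem}

\section{Extremal graphons}\label{sec:lim}
We refer to~\cite{Lov} for graphons. For a graphon $U$ on a finite measure space, let $N_i(U)$ be the $K_i$-integral divided by $i!$. The link $U_x$ is $U$ with its measure multiplied by $U(x,\cdot)$.

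A \emph{limit $k$-model} is $(1+az)^{k-1}(1+bz)$ with $a>0$ and $0\le b\le a$. The limit $\infty$-models are the series $\exp(\mu z)$. The proof of Lemma~\ref{lem:arc} applies to limit models, with $R=(1+az)^{k-2}$, $d\nu=(k-1)\,da+db$ and $d\omega-b\,d\nu=(a-b)\,db$. Thus they define a continuous function $\Phi_j^\infty$ on the region given by~\eqref{eq:KK}.

This function vanishes for $k\le j$. For finite $k>j$, its gradient on the region of $k$-models is given by~\eqref{eq:ell} without error terms. In particular it is Lipschitz on bounded sets. The value $A=2(k-j)a/j$ jumps upwards as we cross from $k$-models to $(k+1)$-models. Hence every limit $k$-model with $j<k<\infty$, including those with $b\in\{0,a\}$, satisfies
\begin{equation}\label{eq:sub}
\Delta\Phi_j^\infty\ge A\,\Delta Y-B\,\Delta X-o(|\Delta X|+|\Delta Y|).
\end{equation}

The next proof combines first variations with induction in links, following the scheme of~\cite{Raz,Rei,MWZ,LLZ}.

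\begin{proposition}\label{prop:lim}
Let $j\ge2$ and $N_j(U)>0$, and let $P$ be the limit model with $P_i=N_i(U)$ for $i=j-1,j$. Then $N_{j+1}(U)\ge P_{j+1}$. If equality holds, $P$ is a limit $k$-model with $j<k\le\infty$, and $N_{j-2}(U_x)>0$ almost everywhere, then $N_i(U)=P_i$ for all $i\le j$.
\end{proposition}
\begin{proof}
The case $j=2$ is Razborov's theorem, so let $j\ge3$ and use induction. We normalise the total measure to $1$. Let $P^{(i)}$ be the limit model matching $N_i$ and $N_{i+1}$. For $i\le j-2$, the induction hypothesis shows that $P^{(i+1)}$ does not precede $P^{(i)}$ on their common arc. Therefore
\begin{equation}\label{eq:chain}
P_1\le N_1(U),\quad\text{with equality only if $N_i(U)=P_i$ for all $i\le j$.}
\end{equation}

First suppose that $k=\infty$, and put $g_i(x):=i!\,N_i(U_x)/P_1^i$. As $U$ attains equality in~\eqref{eq:KK}, varying the measure gives $g_{j-1}=g_{j-2}$ almost everywhere. By~\eqref{eq:KK} in the link, $g_{j-2}$ is either $0$ or at least $1$. Its integral is $P_1$, so its support has measure at most $P_1$. Applying~\eqref{eq:chain} to the support shows that it has measure $P_1$ and that $U=1$ on it. Both assertions follow.

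Now let $j<k<\infty$, $K:=k-1$ and $w_i:=\binom Kia^i$. The \emph{height} of a triple $(g_i)_{i=j-2}^j$ is $w_jg_j-\Phi^\infty_{j-1}(w_{j-2}g_{j-2},w_{j-1}g_{j-1})$. We call the triple \emph{feasible} if its height is defined and nonnegative. For $\lambda\ge1$, the quotient $\Phi_{j-1}^\infty(\lambda X,\lambda Y)/\lambda$ strictly decreases while it is positive. Indeed, at a limit $k'$-model its derivative has the sign of $-\ell(R)$. This is negative by~\eqref{eq:ell}, as $(k'-1-i)(k'-2-i)/(i+1)$ is strictly convex in $i\ge0$. So multiplication by $\lambda\ge1$ preserves feasibility.

\begin{claim}\label{cl:c}
If $(c-\sigma i)_i$ is feasible, $c>0$ and $\sigma\ge0$, then $c\ge1$. If its height is positive, then $c>1$.
\end{claim}
\begin{proof}
We first show that $(1-\sigma i)_i$ never has positive height. For $\sigma\le1/K$ it comes from a limit $K$-model, and for $\sigma>1/j$ its last entry is negative. In between, $(1-\sigma i)^{1/i}$ decreases in $i$, so the first two entries come from a limit $k'$-model with $k'\le K$. If $k'<j$, then the height decreases in $\sigma$. If $k'\ge j$, then $iw_i/\binom{k'-1}{i-1}$ is log-convex in $i$, and so is its product with any geometric progression. By~\eqref{eq:ell} the height is again nonincreasing in $\sigma$, as required.

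If $c<1$, multiply the triple by $1/c$. The result has positive height unless its last entry is $0$. In that case it projects into the interior of $\{\Phi^\infty_{j-1}=0\}$, and a slight decrease of $\sigma$ makes the height positive. Both outcomes are impossible.
\end{proof}

For $M\ge1$, let $m(M)\le0$ be the minimum of $MN_{j+1}-\Phi_j^\infty(N_{j-1},N_j)$ over all graphons. Suppose that $U$ attains it and has $j<k<\infty$. Put $g_i:=N_i(U_x)/w_i$ for $i=j-2,j-1$, and $g_j:=MN_j(U_x)/w_j$. We vary the measure, and we also multiply $U(x,x')$ by $1-\epsilon\phi(x)-\epsilon\phi(x')$ with bounded $\phi\ge0$. By~\eqref{eq:sub}, almost everywhere
\[
g_j-2g_{j-1}+g_{j-2}=-\tau,\qquad jg_j-2(j-1)g_{j-1}+(j-2)g_{j-2}\le0,
\]
where $\tau$ is a constant. Write $g_i=c-\sigma i$ for $i=j-2,j-1$. Then $g_j=c-\sigma j-\tau$ and $\sigma\ge-j\tau/2$. Since $(i+1)P_{i+1}/w_i=P_1-i(a-b)$, integration gives
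\begin{equation}\label{eq:intc}
\int c=P_1\le1,\qquad \tau=-(j+1)m(M)/w_j .
\end{equation}
The triples $(g_i)$ are feasible by induction.

Suppose that $m(1)<0$. Fisher and Ryan~\cite{FR} proved that $N_j^{1/j}\le(N_{j-1}/j)^{1/(j-1)}$ whenever $N_{j+1}=0$. Thus $N_{j+1}=0$ implies $\Phi_j^\infty=0$, and compactness gives $m(M)\to0$ as $M\to\infty$. By continuity we can choose $M$ with $m(M)$ negative and arbitrarily close to $0$. A minimiser has $j<k<\infty$. As $|m(M)|=O(P_1^{j+1})$ and $w_j\asymp P_1^j$, the number $\tau>0$ is arbitrarily small.

Where $\sigma\ge0$, Claim~\ref{cl:c} gives $c>1$. Where $\sigma<0$, we have $g_{j-1}>g_{j-2}$, so $g_{j-2}=\Omega(1)$ by~\eqref{eq:KK} and hence $c=\Omega(1)$. If $c\le1$ at such a point, then $(g_i/c)$ is feasible. With $u:=-\sigma/c=O(\tau)$, this triple differs by $(0,0,-\tau/c)+O(\tau^2)$ from $((1+u)^i)$, which has height $0$. The Lipschitz property gives $\tau=O(\tau^2)$ uniformly in $k$, which is false. So $c>1$ almost everywhere, contradicting~\eqref{eq:intc}.

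Hence $m(1)=0$. In the equality case we take $M=1$, so $\tau=0$ and $\sigma\ge0$. Claim~\ref{cl:c} gives $c\ge1$ almost everywhere, and~\eqref{eq:intc} and~\eqref{eq:chain} finish the proof.
\end{proof}

\section{Almost extremal graphs for triangles}\label{sec:stab}
For bounded $k$, the next result is the stability theorem of Pikhurko and Razborov~\cite{PR}. We need it at the scale of a single part, however many parts there are. The operations on $J$ used in the proof come from~\cite[Section~3]{HHW}.

\begin{proposition}\label{prop:stab}
Let $G$ be an $(n,e)$-graph with $e>t_2(n)$, $D:=a^*_{k-1}\to\infty$ and $N_3(G)=h_3^*(n,e)+o(D^3)$. Along a subsequence, $G$ differs in $o(D^2)$ pairs from the join of independent sets $V_1,\dots,V_m$ and a triangle-free graph on a set $Z$. Here $\sum_i\psi(|V_i|)=o(D^2)$, and the graph on $Z$ has $D+b+o(D)$ vertices and $Db+o(D^2)$ edges for some $0\le b\le D-\Omega(D)$.
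\end{proposition}
\begin{proof}
Let $J$ be the complement of $G$. A \emph{path} means an induced $3$-vertex path of $J$, and $p_v$ is the number of paths containing $v$. If $i\in S_v\cap S_w$, $y\in S_v\setminus S_w$ and the four vertices are distinct, then $ivy$ or $wiy$ is a path. So, when $\rho_v,\rho_w=O(D)$,
\begin{equation}\label{eq:overlap}
|S_v\cap S_w|\,|S_v\setminus S_w|\le p_v+p_w+O(D).
\end{equation}

\begin{claim}\label{cl:cluster}
If $\cE(J)=o(D^3)$, then changing $o(D^2)$ pairs turns $J$ into $o(D)$ isolated vertices and disjoint cliques $V_i$ with $\sum\psi(|V_i|)=o(D^2)$.
\end{claim}
\begin{proof}
Discard the vertices with $|\rho_v-D|>D/10$ or $p_v>D^2/100$. There are $o(D)$ of them, and they meet $o(D^2)$ edges because $\rho\le3D+\psi(\rho)/D$. By~\eqref{eq:overlap}, the condition $|S_v\cap S_w|\ge D/2$ is an equivalence relation on the remaining vertices. A pair on which it disagrees with adjacency lies in $\Omega(D)$ paths, so there are $o(D^2)$ such pairs. Therefore $\sum_i\sum_{v\in V_i}\bigl|\rho_v-|V_i|\bigr|=o(D^2)$, where the $V_i$ are the classes. Discard also the $o(D)$ vertices in classes with $\bigl||V_i|-D\bigr|>D/5$. The other classes satisfy $\sum|V_i|\psi(|V_i|)\le\cE(J)+o(D^3)$.
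\end{proof}

Put $b:=a_k^*$, $x:=D-b$ and $N:=D+b$. The argument of $\chi$ in $\Psi(J)$, which we call the \emph{residue}, is $x^2/2+O(D)$ modulo the period. Also $\cE(J)=bx^2+o(D^3)$. If $b=o(D)$ or $x=o(D)$, then Claim~\ref{cl:cluster} applies, and we form $Z$ from one class and the discarded vertices. So assume that $b,x=\Omega(D)$.

Choose $\eta\to0$ with $\Psi(J)\le\eta^2D^3$. Repeatedly toggle a pair if this lowers $\Psi$ by at least $\eta D$. When no such pair exists, delete a vertex or add an adjacent twin if this lowers $\Psi$ by at least $\eta D^2$. By~\eqref{eq:E}, adding an edge $vw$ to $J$ changes $\cE$ by $3|S_v\cup S_w|-4D-2$. So all degrees are $O(D)$ whenever a vertex operation is performed. Since $\Psi\ge0$, we change only $o(D)$ vertices and $o(D^2)$ edges. It suffices to treat the final graph, for which we keep the same notation.

The slope of $\chi$ near the residue is $3N-4D+o(D)$. Hence
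\begin{equation}\label{eq:U}
|S_v\cup S_w|\le N+o(D)\ \text{ if }w\in S_v,\qquad |S_v\cup S_w|\ge N-o(D)\ \text{ otherwise}.
\end{equation}
Let $\alpha_v$ count the edges of $G$ inside $S_v$, and let $\beta_v$ count the edges of $J$ leaving $S_v$. Then $p_v=\alpha_v+\beta_v$ and $\sum_{i\in S_v}(\rho_i-\rho_v)=\beta_v-2\alpha_v$. So deleting $v$ lowers $\cE$ by $3(\beta_v-\alpha_v)+(\rho_v-D)(3\rho_v-D)+O(D)$ and the residue by $\rho_v-D-1$. Adding a twin has the opposite effect up to lower-order terms. Thus
\begin{equation}\label{eq:u}
u_v:=\beta_v-\alpha_v-(D-\rho_v)(\rho_v-b)=o(D^2).
\end{equation}
At a vertex of minimum degree we have $\beta_v\ge2\alpha_v$, so every $\rho_v$ is at least $b-o(D)$. It follows that $\alpha_v\le D(\rho_v-b)+o(D^2)$.

\smallskip\noindent\textbf{Case 1:} some $v$ has $\alpha_v=\Omega(D^2)$.

Write $S:=S_v$, $\rho:=\rho_v$, $c:=N-\rho$ and $L:=V(J)\setminus S$. Then $-o(D)\le c\le D-\Omega(D)$. Put $B_i:=S_i\cap L$ for every vertex $i$, and $\lambda:=n-N$. Let $G'$ be obtained from $G$ by making $S$ independent and complete to $L$. It has $\beta_v-\alpha_v$ more edges than $G$. Let $\Gamma$ be the value of $N_3-\lambda N_2$ at $G$ minus its value at $G'$.

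The identity $N_2(G_i)=e-\rho_i(n-\rho_i)+\beta_i-\alpha_i$ shows that $N_2(G_i)-\lambda N_1(G_i)-u_i$ does not depend on $i$. By inclusion--exclusion and~\eqref{eq:u},
\begin{equation}\label{eq:G1}
\Gamma=\sum_{ii'\in G[S]}\bigl(|S_i\cup S_{i'}|-N\bigr)+N_3(G[S])+o(D^3).
\end{equation}
By~\eqref{eq:E} and~\eqref{eq:u}, the graph $J[L]$ has residue $(D-c)^2/2+o(D^2)$, and
\[
\cE(J[L])=c(D-c)^2-3\Gamma+o(D^3).
\]
Theorem~\ref{thm:HHW} gives $\Gamma\le o(D^3)$. Now~\eqref{eq:U} and~\eqref{eq:G1} show that $\Gamma$, $N_3(G[S])$ and $\sum_{ii'\in G[S]}\bigl||B_i\cup B_{i'}|-c\bigr|$ are all $o(D^3)$. Counting triangles by their intersection with $S$ also gives
\[
\Gamma\ge\sum_{i\in S}\sum_{y\in B_i}(|B_y|-c)+\sum_{ii'\in G[S]}\bigl(c-|B_i\cup B_{i'}|\bigr).
\]
As $|B_y|\ge c-o(D)$ by~\eqref{eq:U}, we obtain $\sum_{i\in S}\sum_{y\in B_i}\bigl||B_y|-c\bigr|=o(D^3)$.

By averaging over the edges $ii'$ of $G[S]$, some set $T=B_i\cup B_{i'}$ has size $c+o(D)$ and satisfies $\sum_{y\in T}\bigl||B_y|-c\bigr|=o(D^2)$. The degree terms of $T$ account for all but $o(D^3)$ of $\cE(J[L])$. So $J[L]$ has $o(D^3)$ paths, and all but $o(D)$ vertices $y\in L\setminus T$ have $|B_y|=D+o(D)$.

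Put $Z:=S\cup T$. Apart from $o(D^2)$ exceptions, an edge of $J$ between $T$ and $L\setminus T$ lies in $\Omega(D)$ paths of $J[L]$, and one between $S$ and $L\setminus T$ contributes $\Omega(D)$ to the last double sum. Hence only $o(D^2)$ edges of $J$ leave $Z$, and Claim~\ref{cl:cluster} applies to $J-Z$. Moreover, $G[T]$ has $o(D^2)$ edges, so $G[Z]$ has $\alpha_v+\rho c-\beta_v+o(D^2)=Db+o(D^2)$ edges. For almost every edge $ii'$ of $G[S]$, the set $B_i\cup B_{i'}$ covers all but $o(D)$ vertices of $T$. Thus $G[Z]$ has $o(D^3)$ triangles. We add the discarded vertices to $Z$ and apply the triangle removal lemma.

\smallskip\noindent\textbf{Case 2:} $\alpha_v=o(D^2)$ for all $v$.

For each $v$ there are $o(D^3)$ triples $(i,y,i')$ with $i\in S_v$, $y\in S_i\setminus S_v$ and $i'\in S_v\setminus S_y$, since each is counted by $\alpha_v$ or $\alpha_i$. If $\beta_v=\Omega(D^2)$, then some $y\notin S_v$ has $|S_v\setminus S_y|=o(D)$. But $\rho_y\le D+o(D)$ by~\eqref{eq:u}, which contradicts~\eqref{eq:U}. So $p_v=o(D^2)$ for all $v$, and each $\rho_v$ is $b+o(D)$ or $D+o(D)$.

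If some $\rho_v$ is $b+o(D)$, then $S_v$ accounts for all but $o(D^3)$ of $\cE(J)$. We apply Claim~\ref{cl:cluster} to $J-S_v$, and form $Z$ from $S_v$, one class and the discarded vertices. Otherwise~\eqref{eq:U} and~\eqref{eq:overlap} show that adjacent vertices of $J$ have $|S_v\triangle S_w|=o(D)$. By~\eqref{eq:U} there are then no paths, so $J$ consists of cliques $V_i$ of size $D+o(D)$. Its residue is $\frac12\sum\psi(|V_i|)=bx^2/(2D)+o(D^2)$ rather than $x^2/2+o(D^2)$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:model}}\label{sec:thm}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
We may assume that $H_r>0$, so $H_i=\Omega(H_1^i)$ for $i<r$. By hypothesis or by induction on $r$, we have $N_{r-1}(G)\ge H_{r-1}$. So all $N_i(G)$ with $1\le i<r$ are large by~\eqref{eq:KK}.

For $s\le i\le r-2$, let $P^{(i)}$ be the model matching $N_i(G)$ and $N_{i+1}(G)$. Proposition~\ref{prop:key} gives $N_{i+2}(G)\ge P^{(i)}_{i+2}$. Hence $P^{(i+1)}$ does not precede $P^{(i)}$ on their common arc. By Lemma~\ref{lem:arc}, the model $P:=P^{(t-1)}$ satisfies
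\[
P_s\le N_s(G)\le H_s,\qquad P_t\ge H_t,\qquad P_r\le N_r(G).
\]
Decrease the small part of $P$ continuously, passing to a model with fewer parts whenever it reaches $0$, until we have a model $P'$ with $P'_t=H_t$. As $P'_s\le H_s$, Lemma~\ref{lem:arc} gives $P_r\ge P_r'\ge H_r$.

If $N_r(G)=H_r$, then strict monotonicity gives $P=P'=H$, and then $P^{(i)}=H$ for all $i$. The equality case of Proposition~\ref{prop:key} with $j=s+1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:model} to $H=C_{H^*(n,e)}$. In the equality case $G$ is an $(n,e)$-graph with $h_r^*(n,e)$ copies of $K_r$. By~\cite[Theorem~1.2(iii)]{HHW}, these graphs are precisely the members of $\cH_1^*\cup\cH_2^*$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}
The case $j=2$ follows from Theorem~\ref{thm:HHW}. Fix $j\ge3$ and take a sequence of counterexamples $G$ with $X\to\infty$, where $(X,Y):=(N_{j-1}(G),N_j(G))$. Then $\Phi(X,Y)>0$ and
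\[
F(G):=N_{j+1}(G)-\Phi(X,Y)\le0.
\]
We may assume that every vertex lies in a $(j-1)$-clique. We may also replace $G$ by any graph with smaller $F$, provided that $X$ remains large. Let $P$ be the $k$-model of the current graph, where $k>j$.

\subsection{Reduction to few triangles}
Let $m$ be the initial value of $X^{1/(j-1)}$, so that $Y/X=\Omega(m)$. Fix a small $c>0$, and repeatedly delete a vertex $v$ with $N_{j-1}(G_v)\le cmN_{j-2}(G_v)$. Each deletion moves $(X,Y)$ along a segment on which $X$ does not increase and $Y/X$ does not decrease. The segment lies in the domain of $\Phi$, because its endpoint does and $\kappa(X)/X$ is nondecreasing. While $\Phi>0$, Fact~\ref{fact:grad} gives $P_1\asymp m$ on the segment. So $\Phi$ does not decrease, and it strictly increases if $v$ lies in a $(j-1)$-clique. We therefore end with a large counterexample. By~\eqref{eq:KK}, it has order $n\asymp m$ and satisfies
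\begin{equation}\label{eq:nojunk}
N_{j-2}(G_v)=\Omega(n^{j-2})\quad\text{for every }v.
\end{equation}

We may assume that $k$ is constant or tends to infinity, that $G$ converges to a graphon, and that $P(z/n)$ converges to a limit model. Proposition~\ref{prop:lim} gives $N_i(G)=P_i+o(n^i)$ for $i\le3$.

Suppose that $k\to\infty$, so that $G$ has density $1-o(1)$. By Maclaurin's inequality, every model whose coefficients $j-1$ and $j$ are $(1+o(1))X$ and $(1+o(1))Y$ has unboundedly many parts. Between two such points, the increment of $\Phi$ is therefore
\begin{equation}\label{eq:crude}
(1+o(1))A\,\Delta Y-(1+o(1))B\,\Delta X,
\end{equation}
and~\eqref{eq:ell} holds with $w_i=n^i/i!$. Deleting a vertex of degree $\delta n$ thus lowers $F$ by $(\delta^{j-2}(1-\delta)^2+o(1))w_j$, where $\delta=\Omega(1)$ by~\eqref{eq:nojunk}. After deleting $o(n)$ vertices, we may assume that the complement $J$ has maximum degree $o(n)$.

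In both cases, let $e:=N_2(G)$ and $P^0:=C_{H^*(n,e)}$. Let $D$ be the size of the penultimate part of $H^*(n,e)$, and put $\varepsilon:=N_3(G)-P_3^0\ge0$.

\begin{lemma}\label{lem:red}
We have $D\to\infty$ and $\varepsilon=o(D^3)$, and $P$ and $P^0$ are near each other.
\end{lemma}
\begin{proof}
For constant $k$, this follows because $P(z/n)$ and $P^0(z/n)$ have the same limit. Let $k\to\infty$, and put $\Delta:=D+\max\rho_v=o(n)$. If $J^\circ$ denotes $J$ with a loop at every vertex, then
\[
i!\,N_i(G)=\sum_{H\subseteq K_i}(-1)^{e(H)}\hom(H,J^\circ),
\]
where the sum is over spanning subgraphs.

Let $H$ be connected with $h\ge3$ vertices. A connected set that is not a clique contains an induced $3$-vertex path. Hence $\hom(H,J^\circ)=\sum_v\rho_v^{h-1}+O(\cE(J)\Delta^{h-3})$. With the same error we can replace $\rho^{h-1}$ by its linear interpolant at $D$ and $D+1$, and the sum then depends only on $n$ and $e$. The same holds for the complement of $H^*(n,e)$. Since $\cE(J)=3\varepsilon+O(D^3)$, we get
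\[
N_i(G)-P_i^0=\bigl(\varepsilon+o(\varepsilon+D^3)\bigr)\frac{n^{i-3}}{(i-3)!}\qquad(i\ge3).
\]
The main term comes from those $H$ whose only nontrivial component has three vertices. By~\eqref{eq:crude}, $F(G)=(2\varepsilon+o(\varepsilon+D^3))w_j/n^2$. So $\varepsilon=o(D^3)$.

If $D$ is bounded, then $\varepsilon=0$ and Theorem~\ref{thm:HHW} describes $G$. Either $C_G=P^0$, or boundedly many edges were added to at least two parts. In the latter case $C_G-P^0$ counts the cliques with at least two added edges. Its coefficients are $(\gamma+o(1))n^{i-4}/(i-4)!$ for $i\ge4$ and some $\gamma\ge1$, so $F(G)>0$ by~\eqref{eq:crude}. In neither case is $G$ a counterexample. Thus $D\to\infty$.

Join $(P^0_{j-1},P^0_j)$ to $(X,Y)$ by a horizontal and a vertical segment. Solving~\eqref{eq:dP} along them gives $|d\nu|+|d\omega|/n=O(|dX|/n^{j-2}+|dY|/n^{j-1})$, whose integral is $o(D^3/n^2)$. As $dP_1=d\nu$ and $d\sq P=2\nu\,d\nu-2\,d\omega$, the model $P$ is near $P^0$.
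\end{proof}

From now on we write $P=R\pr{\xi,b}$ and $x:=D-b$. By Fact~\ref{fact:near}, $\xi$ and all parts of $R$ are $D+o(D)$.

\subsection{Comparing polynomials}
Define the power series $\Pi_h:=R(1+Dz)^{2-h}$, and put $\Lambda(f):=\ell(f)/\ell(z^3\Pi_3)$, where $\ell$ belongs to the cell of $P$. Choose $\nu,\omega$ so that $f$ and $\nu zR+\omega z^2R$ have the same coefficients $j-1$ and $j$, and define the seminorm
\[
\|f\|:=D^2|\nu|+D|\omega|+|\Lambda(f)|.
\]
A scalar error term in an identity between polynomials refers to this seminorm.

We call $f$ \emph{good} if $\Lambda(f)\ge c\|f\|$ for a constant $c>0$, and $\Lambda(f)>0$ unless $f_1=f_2=0$. In every sum below the constant is uniform, so sums of good terms are good. We write $f\succeq g$ if $f-g$ is good.

We write $L\sim L'$ if $L_i-L_i'=o(n^i)$ for all $i$. We write $L\approx L'$ if $L_0=L_0'$ and $L_i-L'_i=o(Dn^{i-1})$ for $i\ge1$. Changing $o(D)$ vertices or $o(D^2)$ pairs does not affect a clique polynomial up to $\approx$. By Newton's identities, $\pr{c_1,\dots,c_{k-h}}\approx\Pi_h$ whenever $c_i=D+o(D)$ and $\sum c_i=(\Pi_h)_1+o(D)$.

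\begin{fact}\label{fact:good}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $f_i=O(Mn^{i-3})$ for $i=j-1,j,j+1$, then $\|f\|=O(M)$.
\item Let $h\ge3$ and $L\sim\Pi_hg$, where $g_0=1$ and $0\le g_i=O(D^i)$. Then $z^hL$ is good.
\item Let $L\approx\Pi_3\pr{\alpha,\beta}$ with $0\le\alpha,\beta=O(D)$. Then
\[
z^2L=z^2R+(\alpha+\beta-D)z^3\Pi_3+\alpha\beta z^4\Pi_3+o(D).
\]
So $z^2L$ is good if $\alpha+\beta\ge D+\Omega(D)$, and $-z^2L$ is good if $\beta=0$ and $\alpha\le D-\Omega(D)$.
\end{enumerate}
\end{fact}
\begin{proof}
Asymptotically, $(z^h\Pi_h)_{i+1}/w_i$ is $\binom i{h-1}$ times a factor of order $n^{1-h}$ that does not depend on $i$. By~\eqref{eq:ell}, $\ell(z^h\Pi_h)\asymp n^{j+1-h}$ for $3\le h\le j+1$. In (a) we have $\nu=O(M/n^2)$, $\omega=O(M/n)$ and $\ell(f)=O(Mn^{j-2})$. For (b), the identity $\Pi_h=(1+Dz)\Pi_{h+1}$ expresses $z^h\Pi_hg$, modulo $z^{j+2}$, as $z^h\Pi_h$ plus a nonnegative combination of the $z^{h'}\Pi_{h'}$ with $h'>h$. The error is negligible by (a). Part (c) follows from (a) and (b).
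\end{proof}

\begin{lemma}\label{lem:tangent}
Every $k$-model $P'$ near $P$ satisfies $\Lambda(P'-P)=o(\|P'-P\|)$. Consequently, no such model satisfies $C_G\succeq P'$.
\end{lemma}
\begin{proof}
Travel from $P$ to $P'$ in the strip of $k$-models. First adjust $P_1$, keeping $\sq P$ fixed except when following the boundary of the strip. Then adjust $\sq P$. Put $\nu:=\int d\nu$ and $\omega:=\int d\omega$. Then $\int|d\nu|=|\nu|$ and $\int|d\omega|\le|\omega|+O(D|\nu|)$.

By Fact~\ref{fact:near}, the polynomial $\tilde R$ of each cell on the way has $\tilde R_1=R_1+o(D)$. So $\tilde R-R$ is a sum of $o(D)$ terms $\pm zL$ with $L\approx\Pi_3$. This gives $\|z(\tilde R-R)\|=o(D^2)$ and $\|z^2(\tilde R-R)\|=o(D)$. Integrating~\eqref{eq:dP}, we get $P'-P=\nu zR+\omega z^2R+o(D^2|\nu|+D|\omega|)$, which proves the first assertion.

On the three relevant coefficients, $P-P'$ equals $(C_G-P')-F(G)z^{j+1}$. If $C_G\succeq P'$, then both summands are good, so $\|P-P'\|=0$. Hence $P'=P$, $F(G)=0$ and $\Lambda(C_G-P)=0$. Then $G$ is a $(P_1,P_2)$-graph and is not a counterexample.
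\end{proof}

Our aim is to find a model forbidden by Lemma~\ref{lem:tangent}. Call $f=\pr{c_1,\dots,c_{k-2}}\pr{\zeta,y}$ \emph{reduced} if $\zeta\ge y\ge0$, the numbers $c_i$, $\zeta+y$ and $\zeta y$ are integers, and
\[
\zeta=D+o(D),\quad y=b+o(D),\quad \sum c_i=R_1+o(D),\quad \sum\psi(c_i)=o(D^2).
\]
The next lemma refines, for our purposes, the minimisation over $\mathcal K(n,e)$ in~\cite{LP}.

\begin{lemma}\label{lem:round}
For every reduced $f$ there is a $k$-model $P'$ near $P$ with $f\succeq P'$. It can be chosen to have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $x=o(D)$ and $d$ is a given integer with $y\le c_1<d<\zeta$, then $\Lambda(f-P')\ge(1-o(1))(d-c_1)(\zeta-d)(d-y)$.
\item If $x=\Omega(D)$, then $\Lambda(f-P')=(1+o(1))x\Xi/2$, where $\Xi:=\zeta^2+\sum c_i^2-\pi_{k-1}(\zeta+\sum c_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that an integer $d$ lies strictly between the two largest of $c_i,\zeta,y$. Put $g:=|(d-c_i)(d-\zeta)(d-y)|$, a positive integer. Then $\pr{c_i,\zeta,y}-gz^3=\pr{d,\zeta',y'}$, where the two largest entries have moved towards each other and the smallest has decreased. We make this replacement if $y'\ge0$. When no such $d$ exists and all entries are integers, we relabel them so that $\zeta$ is largest and $y$ is smallest, and try again.

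These moves preserve the sum of $\psi$ over all $k$ entries and never increase the least entry. So the sum over the other entries stays $o(D^2)$, and the least entry stays $b+o(D)$. Each move subtracts a good term $gz^3L$ with $L\sim\Pi_3$.

Suppose that the process stops for lack of an integer $d$. If all entries are integers, then we have reached a model. Otherwise $(\zeta-y)^2$ is a nonsquare discriminant, so it is at least $5$. Then every $c_i$ exceeds $y$ and lies in $\{\lfloor\zeta\rfloor,\lceil\zeta\rceil\}$, and again we have a model.

If instead a move would give $y'<0$, we take $g:=c_i\zeta y$, which makes $y'=0$. This can happen only when $b=o(D)$. The other two new entries have integer sum and product. We balance them, and then balance all $k-1$ positive entries, reaching $P':=\Theta_{k-1}(f_1)$. Each balancing step subtracts $-\omega z^2L$ with $\omega\ge0$ and $L\approx\Pi_3$, which is good by Fact~\ref{fact:good}(c).

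For (i), start with the given $d$. In (ii), a move of the first kind lowers $y$ by $(1+o(1))g/x^2$ and hence lowers $\Xi$ by $(2+o(1))g/x$. A balancing step lowers $\Xi$ by $2\omega$ and $\Lambda$ by $(1+o(1))\omega x$. At the end $\Xi=0$.
\end{proof}

\subsection{Typical vertices}
Apply Proposition~\ref{prop:stab}, and let $K$ be the join that it provides. Balancing the numbers $|V_1|,\dots,|V_m|,D$ changes their sum of squares by $o(D^2)$, so the parameters of $K$ give an $(m+2)$-model near $P$. By Fact~\ref{fact:near}, after possibly merging one $V_i$ into $Z$, we have $m=k-2$, and $K[Z]$ is triangle-free with $D+b+o(D)$ vertices and $Db+o(D^2)$ edges. The sum of $\psi$ over the balanced parts of $R$ is also $o(D^2)$. Comparing power sums, we get
\begin{equation}\label{eq:R}
\pr{|V_1|,\dots,|V_{k-2}|}=R\Bigl(1+\sum_{i\ge1}o(D^i)z^i\Bigr).
\end{equation}

A triangle-free graph on $Z$ with maximum degree $\Delta$ has at most $\Delta(|Z|-\Delta)$ edges. So $K[Z]$ has maximum degree at most $D+o(D)$. If some $D-o(D)$ vertices of $Z$ span $o(D^2)$ edges, then summing the degrees of the other vertices shows that $K[Z]$ is $o(D^2)$-close to a complete bipartite graph with sides $D+o(D)$ and $b+o(D)$. In that event we take $K$ to be complete $k$-partite. A pair is \emph{wrong} if $G$ and $K$ disagree on it.

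For a vertex $v$ and $i\le k-2$, let $\gamma_i$ be the proportion of $V_i$ adjacent to $v$. Let $T$ be the neighbourhood of $v$ in $Z$. By Mantel's theorem, $C_{K[T]}=\pr{D\gamma_{k-1},D\gamma_k}$ with $\gamma_{k-1}\ge\gamma_k\ge0$. The degree bound gives $e(K[T])\ge D(|T|-D)-o(D^2)$. So these two numbers are at most $1+o(1)$, and we truncate them at $1$. Let $h$ be the number of failures in $k$ independent trials with success probabilities $\gamma_i$, and put
\[
\delta_v:=\EE[(h-1)(h-2)]\ge0.
\]

\begin{claim}\label{cl:vertex}
For every fixed $\eta>0$, if $\delta_v\ge\eta$, then $zC_{G_v}$ is good. This remains true after deleting $o(D)$ other vertices.
\end{claim}
\begin{proof}
For constant $k$ we have $zC_{G_v}=\EE[z\Pi_h]+o(D^2)$, and its norm is $O(D^2)$. By~\eqref{eq:ell}, the limit of $\ell(z\Pi_h)/w_j$ is positive for $h=0$ and equals $\binom{k-1-j}{h-3}/\binom{k-1}{h-1}$ for $h\ge1$. So it is nonnegative, and it vanishes only if $h\in\{1,2\}$ or $h>k-j+2$. By~\eqref{eq:nojunk}, the event $h\le k-j+2$ has probability $\Omega(1)$. The support of $h$ is an interval, and $k-j+2\ge3$. Compactness in the $\gamma_i$ now gives $\Lambda(zC_{G_v})=\Omega(D^2)$.

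Let $k\to\infty$ and put $\rho:=\rho_v+D=o(n)$. By~\eqref{eq:R}, the graph induced by $K$ on the neighbourhood of $v$ has clique polynomial $RQ$ with $Q_i=O(\rho^i)$. Moreover,
\[
Q_1=D(2-\EE h)+o(\rho),\qquad \sq Q=D^2(2-\EE h-\operatorname{Var}h)+o(\rho^2).
\]
So $Q_2=D^2\delta_v/2+o(\rho^2)$ and $zC_{G_v}=zR+Q_1z^2R+Q_2z^3\Pi_3+o(\rho^2)$. This has norm $O(\rho^2)$. Finally, $\delta_v\ge\max\{\eta,(\EE h-1)(\EE h-2)\}$ gives $Q_2=\Omega(\rho^2)$.
\end{proof}

We delete all vertices with $\delta_v\ge\eta$, where $\eta\to0$ slowly. The constant in Claim~\ref{cl:vertex} then also tends to $0$, so we check that Lemma~\ref{lem:tangent} will still apply. A vertex in $o(D)$ wrong pairs has $\delta_v=o(1)$. Thus the deleted vertices lie in a set of size $o(D)$ that can be fixed before $\eta$ is chosen. Below, we relocate only vertices lying in $\Omega(D)$ wrong pairs, and we toggle only pairs that are wrong for the new partition. So the rate at which the final model $P'$ is near $P$ does not depend on $\eta$, and neither does the $o(1)$ factor in Lemma~\ref{lem:tangent}. We let $\eta\to0$ so slowly that the constant in Claim~\ref{cl:vertex} dominates this factor.

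It remains to show that the resulting graph, still called $G$, satisfies $C_G\succeq P'$ for a $k$-model $P'$ near $P$. Every vertex now has $\delta_v=o(1)$, so $h\in\{1,2\}$ with probability $1-o(1)$. This means that every vertex is \emph{typical}: one of its $\gamma_i$ is $o(1)$, and the values $1-\gamma_i$ for some $k-2$ other indices sum to $o(1)$. We distinguish three cases.

\subsection{The graph $K$ is not complete multipartite}
Here, for some fixed $c>0$, every $(1-c)D$ vertices of $Z$ span at least $cD^2$ edges. So $K[Z]$ has maximum degree at most $(1-c)D$, and $b,x=\Omega(D)$.

If a vertex has $\gamma_{k-1}=1-o(1)$, then $e(K[T])=D(|T|-D)+o(D^2)$. The degree bound forces $|Z\setminus T|=o(D)$. Being typical, the vertex then has the $K$-neighbourhood of some $V_i$ up to $o(D)$ errors, and we place it in $V_i$. Every other vertex misses $o(D)$ vertices of $\bigcup V_i$, and its set $T$ spans $o(D^2)$ edges, so $|T|\le(1-c)D$. We place it in $Z$.

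Now delete the edges inside each $V_i$ and add the missing pairs between different parts, one at a time. Up to $\approx$, the common neighbourhood has clique polynomial $\Pi_3\pr{D,b}$ for a deleted edge, and $\Pi_3\pr b$ or $\Pi_3\pr{|T|}$ for an added pair. By Fact~\ref{fact:good},
\[
C_G\succeq\pr{|V_1|,\dots,|V_{k-2}|}\,C_{G[Z]}\succeq\pr{|V_1|,\dots,|V_{k-2}|}\bigl(1+|Z|z+e(G[Z])z^2\bigr).
\]
The last polynomial is reduced, so Lemma~\ref{lem:round} applies.

\subsection{The graph $K$ is complete multipartite and $x=o(D)$}
This case adapts~\cite[Lemma~2.3]{HHW}. Place each vertex in a part where it has $o(D)$ neighbours. We get parts $V_1,\dots,V_k$ of sizes $a_1\le\dots\le a_k$. Outside its own part and one further part, each vertex has $o(D)$ non-neighbours.

Delete each edge inside a part whose ends both have at least $2D/3$ neighbours in every other part. The subtracted terms are good by Fact~\ref{fact:good}(c). Every remaining edge inside a part has an end, its \emph{tail}, that misses at least $D/4$ vertices of a unique other part. Assign the edge to this pair $T$ of parts.

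Let $I_T$ be the number of edges assigned to $T$, and let $M_T$ be the number of missing pairs between the two parts. Put $Q_T:=M_T-I_T$, $M:=\sum M_T$ and $M':=M-M_{12}$. The pair $T$ has $O(M_T/D)$ tails, so $I_T=o(M_T)$. Also $\sum_TM_T(M-M_T)\le2MM'$. Write $R^T:=\prod_{i\notin T}(1+a_iz)$. We claim that
\begin{equation}\label{eq:bal}
C_G=\pr{a_1,\dots,a_k}-\sum_TQ_Tz^2R^T+\text{good}+O(MM'/D),
\end{equation}
with no error term if $M=o(D)$.

For a given $T$, let $m(v)$ count the non-neighbours of $v$ outside the parts of $T$. First delete the assigned edges $uv$ one at a time. Expand the clique polynomial of the common neighbourhood by removing its vertices $w$ in the parts of $T$. By Fact~\ref{fact:good}, each $w$ contributes a good term and an error $O((m(u)+m(v)+m(w))/D)$. So the deletion subtracts
\[
z^2R^T+\text{good}+O\bigl(m(u)+m(v)+(M-M_T)/D\bigr).
\]
The errors at one tail $u$ sum to $o(Dm(u))+O(M-M_T)$.

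Next add the missing pairs $uw$ one at a time. Let $L$ be the current common neighbourhood, and suppose that it omits $m$ vertices outside the parts of $T$. By typicality,
\[
z^2(R^T-C_L)=mz^3\Pi_3+o(m)+O\bigl((m(u)m(w)+M-M_T)/D\bigr).
\]
The products $m(u)m(w)$ count two missing pairs lying between different pairs of parts, so they sum to $O(MM')$. Each transversal triple with at least two missing pairs contributes to some $m$. Hence $\sum m=\Omega(D)\sum_{\text{tails }u}m(u)$, which absorbs the errors $o(Dm(u))$. This proves~\eqref{eq:bal}. If $M=o(D)$, then there are no tails. Restoring the vertices and edges of $L$ one at a time then writes $z^2(R^T-C_L)$ as a sum of good terms, so there is no error.

Put $Q:=\sum Q_T$ and
\[
f:=\pr{a_1,\dots,a_k}-Qz^2R^{12}=R^{12}\pr{a_2+\tau,a_1-\tau},
\]
where $\tau\ge0$ and $\tau(\tau+a_2-a_1)=Q$. This polynomial is reduced. For $T\ne\{1,2\}$, the term $z^2(R^{12}-R^T)$ is good and has $\Lambda\ge(1-o(1))(a_3-a_2)$. So we are done if $M=o(D)$.

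Let $M=\Omega(D)$. Since $\tau+a_2-a_1=o(D)$, we have $M/D=o(\tau)$ and $\tau\to\infty$. If $a_3-a_2\ge\tau/2$, then passing to $f$ gains $\Omega(\tau M')$ in $\Lambda$. Otherwise Lemma~\ref{lem:round}(i), with $c_1=a_3$ and $d=a_2+\lfloor3\tau/4\rfloor$, gains $\Omega(\tau Q)$. Either gain absorbs the error in~\eqref{eq:bal}.

\subsection{The graph $K$ is complete multipartite and $x=\Omega(D)$}
Fix $c>0$ sufficiently small in terms of $j$ and $\liminf x/D$. The constants in terms $O(c)$ do not depend on $c$.

The \emph{home} of a vertex is one of the $k-1$ large parts in which it has the most non-neighbours. A vertex misses $o(D)$ vertices of the other large parts, and it has $o(D)$ neighbours either in its home or in the small part. Put it in a set $W$ if it has more than $(1/2+c)D$ neighbours in its home, and put it in its home otherwise. We obtain parts $V_1,\dots,V_{k-1},W$. Let $a_i:=|V_i|$, and redefine $b:=|W|$ and $x:=D-b$, which changes them by $o(D)$.

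An edge inside some $V_i$ is \emph{internal}. Delete all edges inside $W$, and all internal edges whose ends have at least $c^2D$ common neighbours in $W$. The subtracted terms are good by Fact~\ref{fact:good}(c).

Let $I_i$ be the number of edges inside $V_i$. For $v\in W$, let $m_i(v)$ count its non-neighbours in $V_i$, and let $I_i(v)$ count the edges inside its neighbourhood in $V_i$. Put
\[
M_i:=\sum_{v\in W}m_i(v),\qquad Q_i:=M_i-I_i,\qquad \mu_i:=M_i+(1-2b/D)I_i=Q_i+2xI_i/D.
\]
The \emph{weight} of $v\in W$ is $\sum_im_i(v)$, and it is at most $(1/2-c+o(1))D$. The weight of any other vertex is its internal degree, which is at most $(1/2+2c)D$. The ends of an internal edge together miss at least $b-c^2D$ vertices of $W$. Double counting gives, for every $W'\subseteq W$ with $|W'|\le3$,
\begin{equation}\label{eq:mu}
M_i\ge(b/D-c^2)I_i,\qquad \mu_i\ge(1-O(c))I_i+\sum_{v\in W'}m_i(v).
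\end{equation}
In particular $|Q_i|\le(1+O(c))\mu_i$ and $M_i,I_i=O(\mu_i)$.

Call two vertices with different homes an \emph{awkward pair} if their weights sum to at least $(1-c)D$. Both weights are then $(1/2+O(c))D$. There are three possibilities:
\begin{enumerate}[label=(\Roman*)]
\item there is no awkward pair;
\item there is an awkward pair and $\sum\mu_i\le1.1x$;
\item there is an awkward pair and $\sum\mu_i>1.1x$.
\end{enumerate}
In (II), inequality~\eqref{eq:mu} shows that $b\le D/10$ and that all other vertices have weight at most $D/5$. If both vertices of the pair lie outside $W$, move one of them to $W$ and delete the new edges inside $W$. These deletions again subtract good terms. Before the move we had $\sum M_i+0.8\sum I_i\le1.1x$. Together with~\eqref{eq:mu}, this gives, whether or not a vertex was moved,
\begin{equation}\label{eq:II}
\sum M_i\le0.9x\quad\text{and}\quad\sum I_i\le0.9x\qquad\text{in (II).}
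\end{equation}

Next discard from $C_G$ the cliques with at least two internal edges. Group them by the set of ends of their internal edges. Such a set has some number $h\ge3$ of vertices in at most $h-2$ parts, so each group is good by Fact~\ref{fact:good}(b).

Now add the missing pairs $uw$ between different $V_i$, still counting only cliques with at most one internal edge. Each pair adds $z^2L$ with $L\approx\Pi_3\pr\alpha$. By typicality, $\alpha$ is at most the larger of $b$ and the total weight of $u$ and $w$, up to $o(D)$. So $-z^2L$ is good unless $uw$ is awkward, which can happen only in (III). For an awkward pair, $\|z^2L\|=O(D)$ and $\Lambda(z^2L)\le O(cD)$.

Put $R^T:=\prod_{i\le k-1,\,i\notin T}(1+a_iz)$. The polynomial that we have reached is exactly $f+\sum_{v\in W}E_v$, where
\begin{align*}
f&:=\pr{a_1,\dots,a_{k-1},b}-\sum_iQ_iz^2R^{i},\\
E_v&:=z\sum_{|T|\ge2}(-z)^{|T|}R^T\prod_{i\in T}m_i(v)+z^3\sum_iI_i(v)\prod_{i'\ne i}\bigl(1+(a_{i'}-m_{i'}(v))z\bigr).
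\end{align*}
Write $I(v):=\sum_iI_i(v)$ and $e(v):=\sum_{i<i'}m_i(v)m_{i'}(v)$. All but one of the $m_i(v)$ sum to $o(D)$, so the first sum in $E_v$ is $e(v)z^3\Pi_3+o(e(v))$. Each product in the second sum is $\approx\Pi_3\pr\alpha$ with $\alpha\ge D/3$. By Fact~\ref{fact:good}(b) with $h=4$,
\begin{equation}\label{eq:tri}
z^3\prod_{i'\ne i}\bigl(1+(a_{i'}-m_{i'}(v))z\bigr)\succeq z^3R^T\qquad\text{whenever }|T|=2.
\end{equation}
Thus $E_v$ is good, and more precisely
\begin{equation}\label{eq:Ev}
E_v=\bigl(e(v)+I(v)\bigr)z^3\Pi_3+\text{good}+o\bigl(e(v)+I(v)\bigr).
\end{equation}
Also, for any labelling of the parts,
\begin{equation}\label{eq:merge}
f=f^\circ+\sum_{i\ge2}Q_i(a_i-a_1)z^3R^{1i},\qquad f^\circ:=R^{1}\Bigl(\pr{a_1,b}-z^2\sum_iQ_i\Bigr),
\end{equation}
and $f^\circ$ is reduced.

\medskip\noindent\textbf{Possibilities (I) and (II).}
Let $\cN:=\{i:Q_i<0\}$ and $\cP:=\{i:Q_i>0\}$. If one of these sets is empty, we can label the parts so that all coefficients $Q_i(a_i-a_1)$ in~\eqref{eq:merge} are nonnegative, and we are done. Otherwise let $V_1$ be a largest part indexed by $\cN$, and let $V_2$ be a smallest part indexed by $\cP$. Put
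\[
Q_-:=\sum_{\cN}|Q_i|,\quad Q_+:=\sum_{\cP}Q_i,\quad \beta:=\Bigl\lceil\frac{Q_-}{a_2-b}\Bigr\rceil,\quad\beta':=\Bigl\lceil\frac{Q_+}{a_2-b}\Bigr\rceil,
\]
and $g:=\pr{a_1,a_2,b}+Q_-z^2\pr{a_2}-Q_+z^2\pr{a_1}$. Note that $\beta,\beta'=o(D)$. As in~\eqref{eq:merge}, the difference $f-R^{12}g$ is good, with $\Lambda\ge(1-o(1))\sum_{\cP}Q_i(a_i-a_2)$.

\begin{claim}\label{cl:pay}
We have $f+\sum_vE_v\succeq R^{12}(g+\Gamma z^3)$ for $\Gamma=\beta Q_+$ or for $\Gamma=\beta'Q_-$.
\end{claim}
\begin{proof}
Let $m_-(v)$ and $m_+(v)$ be the sums of the $m_i(v)$ over $\cN$ and over $\cP$. Say that $v$ \emph{pays} if $E_v\succeq\beta\sum_{i\in\cP}m_i(v)z^3R^{i_vi}$ for some $i_v\in\cN$. Each of the following conditions is sufficient:
\begin{enumerate}[label=(\alph*)]
\item $m_-(v)m_+(v)+I(v)\ge(1+c/4)\beta m_+(v)$;
\item $I(v)\ge\beta m_+(v)$;
\item $m_{i_v}(v)\ge\beta$ for some $i_v\in\cN$.
\end{enumerate}
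For (a) and (b), use~\eqref{eq:Ev} and~\eqref{eq:tri}. In (c) we may assume that $m_{i_v}(v)<2\beta=o(D)$, since otherwise (a) holds. The terms of $E_v$ with $|T|\ge3$ are then absorbed by those with $|T|=2$ and $i_v\notin T$, and the terms with $T=\{i_v,i\}$ give the payment.

Suppose that every $v$ pays. Keep only the proportion $Q_i/M_i$ of the terms with index $i$. We have $z^3(R^{i_vi}-R^{12})=\text{good}+O((a_i-a_2)/D)$. The total error $O(\beta/D)\sum_{\cP}Q_i(a_i-a_2)$ is absorbed by $f-R^{12}g$. So the claim holds with $\Gamma=\beta Q_+$.

Put $I:=\sum_{\cN}I_i$ and $\tau:=\max_vm_+(v)$, and let $\sigma$ be the largest internal degree in the parts indexed by $\cN$. Then $I(v)\ge I-\sigma m_-(v)$. In (I) we have
\[
\tau\le(1/2-c+o(1))D,\qquad\sigma+\tau\le(1-c+o(1))D,\qquad I\ge(1-O(c^2))DQ_-/x,
\]
the last by~\eqref{eq:mu}. In (II), inequality~\eqref{eq:II} gives $\beta=\beta'=1$.

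Let $\beta\ge2$, so that $I\ge(1-O(c^2))(\beta-1)D$. We check that every $v$ pays, writing $h:=m_-(v)$. If $h<\beta$, then
\[
I(v)-(\beta-h)\tau\ge I-\max\{\beta\tau,(\beta-1)\sigma+\tau\}\ge c(\beta-1)D/2\ge c\beta\tau/2,
\]
so (a) holds. It also holds if $h\ge1.01\beta$. If $3\le\beta\le h<1.01\beta$, then $I(v)\ge(\beta-1)D/10$, and (a) holds again. If $h=\beta=2$, then either (c) holds or the two non-neighbours lie in different parts. In the latter case they are not an awkward pair, so $I(v)\ge cD/2$ and (a) holds.

Finally, let $\beta=1$ and suppose that some $v$ does not pay. Then $m_-(v)=0$ and $Q_-\le I\le I(v)<\tau$. If $\beta'=1$, then~\eqref{eq:tri} gives the claim with $\Gamma=Q_-$. If $\beta'\ge2$, then we are in (I). Every $w\in W$ satisfies $e(w)+I(w)\ge Im_+(w)/\tau$, whether or not $m_-(w)=0$. The sum of these quantities is at least $IQ_+/\tau\ge(1+c)\beta'Q_-$, because $\beta'\le2Q_+/(a_2-b)$. By~\eqref{eq:Ev}, the claim holds with $\Gamma=\beta'Q_-$.
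\end{proof}

Consider the cubic
\[
\varphi(d):=(d-a_1)(d-a_2)(d-b)+Q_-(d-a_2)-Q_+(d-a_1)-\Gamma .
\]
Take $d:=\max\{a_2,a_1-\beta\}$ if $\Gamma=\beta Q_+$, and $d:=\min\{a_1,a_2+\beta'\}$ otherwise. The definitions of $\beta$ and $\beta'$ give $\varphi(d)\le0$. We have
\[
g+\Gamma z^3=\pr d\,(1+\nu z+\omega z^2)-\varphi(d)z^3,
\]
where $\nu=a_1+a_2+b-d$ and $\omega=(d-a_1)(d-a_2)+b(a_1+a_2-d)+Q_--Q_+$. Here $\omega\ge0$, because $b\ge1$, $Q_+\le0.6bD$ and $(d-a_1)(d-a_2)=o(bD+Q_-)$. So $R^{12}\pr d(1+\nu z+\omega z^2)$ is reduced, and Lemma~\ref{lem:round} applies.

\medskip\noindent\textbf{Possibility (III).}
Label the parts so that $\mu_1\ge\mu_2\ge\cdots$. Put $\mu_*:=\sum_{i\ge3}\mu_i$ and $\cY:=\sum_{i<i'}\mu_i\mu_{i'}/x$. By~\eqref{eq:mu}, $\mu_2\ge(1/2-O(c))x$. Hence
\[
\cY-\frac x4-\frac{\mu_*}2\ge\frac12\Bigl(\sum\mu_i-x\Bigr)-O(c)\sum\mu_i\ge\frac1{25}\sum\mu_i,
\]
and so
\begin{equation}\label{eq:margin}
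x/4+\mu_*/2\le\tfrac{25}{26}\cY.
\end{equation}
There are $O(\cY/D)$ awkward pairs outside $W$. Their terms have total norm $O(\cY)$ and contribute at least $-O(c)\cY$ to $\Lambda$.

Put $\lambda_i:=I_i/((1/2+2c)D)$ and, for $v\in W$, put $d_i:=m_i(v)-\lambda_i$. The positive $d_i$ sum to at most $D/2$, and $I_i(v)\ge-d_iD/2$. Therefore $\sum_{i<i'}d_id_{i'}+I(v)\ge0$. Summing over $W$ gives
\begin{equation}\label{eq:int}
\sum_v\bigl(e(v)+I(v)\bigr)\ge\sum_{i<i'}(\lambda_iM_{i'}+\lambda_{i'}M_i-b\lambda_i\lambda_{i'})=\cY-\sum_{i<i'}\frac{Q_iQ_{i'}}x+O(c)\cY.
\end{equation}

Write $f^\circ=R^1\pr{\zeta,y}$, so that $\zeta-a_1=(1+o(1))\sum Q_i/x$. Let $P'$ and $\Xi$ be given by Lemma~\ref{lem:round}(ii). Put $\phi(\theta):=\{\theta\}(1-\{\theta\})$, where $\{\theta\}$ is the fractional part. The function $\theta^2+\phi(\theta)$ is convex and linear between consecutive integers. So, for all reals $\theta_i$ with sum $\zeta-a_1$,
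\[
\sum_i\bigl((a_i+\theta_i)^2+\phi(\theta_i)\bigr)\ge\pi_{k-1}\Bigl(\zeta+\sum_{i\ge2}a_i\Bigr).
\]
This rearranges to
\[
\frac\Xi2+\sum_{i\ge2}\theta_i(a_i-a_1)\ge\sum_{i<i'}\theta_i\theta_{i'}-\frac12\sum_i\phi(\theta_i).
\]
For $i\ge2$ take $\theta_i:=(Q_i-c|Q_i|\operatorname{sgn}(a_i-a_1))/((1-c)x)$. Use $\phi\le1/4$ for $i\le2$, and $\phi(\theta_i)\le|\theta_i|$ for $i\ge3$. With $\Delta:=\sum_{i\ge2}|Q_i||a_i-a_1|$, we obtain
\begin{equation}\label{eq:var}
(1-c)\frac{x\Xi}2+\sum_{i\ge2}Q_i(a_i-a_1)-c\Delta\ge\sum_{i<i'}\frac{Q_iQ_{i'}}x-\frac x4-\frac{\mu_*}2-O(c)\cY.
\end{equation}

Put $\Sigma:=\sum_v(e(v)+I(v))+\Delta+x\Xi$. The sum of $f-P'$, the terms $E_v$ and the terms of the awkward pairs has norm $O(\Sigma+\cY)$. By~\eqref{eq:Ev}, \eqref{eq:merge} and~\eqref{eq:margin}--\eqref{eq:var}, its value under $\Lambda$ is at least $c\Sigma/3+\cY/30$. So this sum is good, and $C_G\succeq P'$.

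\medskip
In every case we have found a $k$-model $P'$ near $P$ with $C_G\succeq P'$. This contradicts Lemma~\ref{lem:tangent} and proves Proposition~\ref{prop:key}.\qed

\end{document}
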